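# A short proof of the formal Lie correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Bagayoko's formal Lie correspondence: over any commutative $\mathbb Q$-algebra, summability Lie algebras with evaluations and multipliability exponential groups with evaluations form isomorphic categories. A single argument gives both directions. Its main computation expands a formal Lie series as an ordered product of powers of commutators, and its only input from Lie theory is the Baker-Campbell-Hausdorff theorem.

# Introduction

**Lie theory with infinite sums** The correspondences of Mal'cev [10], Lazard [8], Quillen [12], Stewart [14] and Warfield [15] use nilpotency, or a complete filtration, to give a meaning to the Baker-Campbell-Hausdorff series. Bagayoko [4] takes infinite sums [5] and infinite ordered products [3] as part of the structure instead. He asks that formal series can be evaluated at every summable or multipliable family, and shows that the resulting categories $\mathbf{\Sigma Lie}^{\mathrm{ev}}$ of Lie algebras and $\mathbf{\Pi Gr}^{\mathrm{ev}}$ of groups are isomorphic [4, Theorem 5.16]. We reprove this theorem, with the same hypotheses and the same functors.

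**Past proofs** The only proof we know of is the original one. It builds a normal form for the elements of the free group object, using Lyndon words and a transfinite recursion [4, Lemma 4.23 and Proposition 4.24]. It imports the axioms for infinite products from [3, Theorem 4.15], and the finitary identities from Stewart's correspondence [4, Lemmas 5.1 and 5.10]. It then verifies the axioms separately in each direction [4, Propositions 5.3 and 5.12].

We keep the definitions of [4] and its strategy of evaluating from free objects. Three observations replace the steps above.

- Only the existence of an expansion into commutators is needed. Allowing redundant commutators, one obtains it by induction on the degree, with no basis and no ordinals.
- All the axioms but one are identities between partially defined terms. They hold for finite sums and products, and they pass all at once to the free objects and from there to every object.
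- The remaining axiom, that $(fg)^\lambda=f^\lambda g^\lambda$ when $f$ and $g$ commute, is an implication and does not pass to images automatically. It follows from the same expansion.

The tools are classical. Successive approximation by commutators is how Lazard [8] inverts the Baker-Campbell-Hausdorff formula (see also [6, Chapters 9 and 10]), and our treatment of commuting elements is modelled on the Hall-Petresco formula. Comparing two kinds of algebras through their free objects is the method of Lawvere [7] and Linton [9]. Our laws are infinitary versions of the existence equations of partial algebra [2].

**Outline of the paper** Section 1 states the axioms in a common format. Section 2 constructs the Lie algebra $F_I$ of formal Lie series in variables $X_i$, $i\in I$, together with its group structure, and proves the expansion:

**Theorem 1 (product expansion).** [Proposition 2.5] *Every element of $F_I$ without terms of degree less than $d$ is an ordered product of powers of iterated group commutators of length at least $d$ in the $X_i$.*

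In Section 3 we show that the existence of evaluations implies all the axioms, and we deduce:

**Theorem 2 (formal Lie correspondence).** [Theorem 3.3] *The categories $\mathbf{\Sigma Lie}^{\mathrm{ev}}$ and $\mathbf{\Pi Gr}^{\mathrm{ev}}$ are isomorphic. The isomorphism preserves underlying sets and maps, and identifies summable families with multipliable families.*

Section 4 is not used in the proof. It checks that the two definitions of Lie algebras with evaluations given in [4] agree, and shows that nilpotent exponential groups need not have evaluations. No result of [3, 4, 5] is used anywhere.

# 1 Preliminaries

Let $k$ be a commutative unital $\mathbb Q$-algebra. Index sets range over all sets. Given families $a:I\to A$ and $b:J\to A$, we write $a\sqcup b$ for the combined family on the disjoint union of $I$ and $J$. Group commutators are $[\![f,g]\!]=f^{-1}g^{-1}fg$.

## 1.1 Structures and laws

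We use two *types*, that is, two lists of operation symbols. Each symbol has a set as its arity.

- The *additive* type consists of $0$, $+$, $[\cdot,\cdot]$, the symbols $x\mapsto\lambda x$ for $\lambda\in k$, and a symbol $\Sigma_I$ of arity $I$ for each set $I$.
- The *multiplicative* type consists of $1$, the product, the symbols $x\mapsto x^\lambda$ for $\lambda\in k$, and a symbol $\Pi_{(I,<)}$ of arity $I$ for each linearly ordered set $(I,<)$.

**Definition 1.1.** *A **structure** of either type is a set $A$ with the following data:*

a) *a class of families in $A$, called **admissible**, which contains all finite families and is closed under $\sqcup$;*

b) *an element $\omega(a)\in A$ for each symbol $\omega$ of arity $I$ and each admissible $a:I\to A$.*

*A **morphism** between structures of the same type is a map $\phi$ which preserves admissibility and satisfies $\phi(\omega(a))=\omega(\phi\circ a)$ for all such $\omega$ and $a$.*

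The operations of a structure are not required to satisfy any axiom.

*Terms* are built inductively from variables: if $\omega$ has arity $J$ and the $t_j$, $j\in J$, are terms, then so is $\omega((t_j)_{j\in J})$. This term is *defined* at an assignment $a$ of the variables if all $t_j(a)$ are defined and form an admissible family. By induction on terms, every morphism $\phi$ satisfies
$$t(a)\text{ is defined}\quad\Longrightarrow\quad t(\phi\circ a)\text{ is defined and equals }\phi(t(a)).\tag{1.1}$$

A *law* is a statement of the following form, for fixed sets $I_1,\dots,I_n$ and terms $s,t$:

> for all admissible $a^1:I_1\to A,\ \dots,\ a^n:I_n\to A$, the terms $s$ and $t$ are defined and equal at $a^1\sqcup\dots\sqcup a^n$.

Ordinary identities are laws, since elements are one-point families. The assertion that a family of terms is admissible is also a law: take for both $s$ and $t$ the sum, or an ordered product, of that family.

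In the next two definitions, $a,b,f,g$ stand for arbitrary admissible families, and each equation includes the assertion that its two sides are defined. The labels are those of [4].

## 1.2 Summability Lie algebras

**Definition 1.2.** *A **summability Lie algebra** is an additive structure which is a Lie algebra over $k$ and satisfies $\sum_i(\lambda a_i+b_i)=\lambda\sum_i a_i+\sum_i b_i$, as well as:*

- **SM1.** *A family with values $x_1,\dots,x_n$ at $n$ distinct indices, and $0$ elsewhere, has sum $x_1+\dots+x_n$.*
- **SM2.** $\sum_{j\in J}a_{\varphi(j)}=\sum_{i\in I}a_i$ *for each bijection $\varphi:J\to I$.*
- **SM3.** $\sum_{j\in J}\sum_{i\in I_j}a_i=\sum_{i\in I}a_i$ *whenever $I=\bigsqcup_{j\in J}I_j$.*
- **SM4.** *$a\sqcup b$ is admissible.*
- **SM5.** *$(\lambda_{i,e}\,a_i)_{i\in I,\,e\in E_i}$ is admissible, for all finite sets $E_i$ and scalars $\lambda_{i,e}$.*
- **SA.** $\sum_{(i,j)\in I\times J}[a_i,b_j]=\big[\sum_{i\in I}a_i,\sum_{j\in J}b_j\big]$.

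This is [4, Definitions 2.1 and 3.1], where admissible families are called summable. Condition a) of Definition 1.1 adds nothing, in view of **SM1**, **SM2** and **SM4**. Our morphisms are the strongly linear Lie algebra morphisms of [4].

## 1.3 Multipliability exponential groups

An *exponential group* [11] is a group with power maps $x\mapsto x^\lambda$, $\lambda\in k$, such that:

- **EG1–EG3.** $x^1=x$, $\ x^{\lambda+\mu}=x^\lambda x^\mu$ and $(x^\lambda)^\mu=x^{\lambda\mu}$.
- **EG4.** If $xy=yx$, then $(xy)^\lambda=x^\lambda y^\lambda$.
- **EG5.** $(xyx^{-1})^\lambda=xy^\lambda x^{-1}$.

The inverse is the power $-1$, so the group axioms are identities of the multiplicative type. Note also that $1^\lambda=1$. Below, index sets are linearly ordered and $\prod^*$ denotes the product along the reverse ordering.

**Definition 1.3.** *A **multipliability exponential group** is a multiplicative structure which is an exponential group and satisfies:*

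- **MG1.** *$(f_i^{-1})_i$ is admissible, and $\prod_i f_ig_i=\big(\prod_i f_i\big)\prod_i\big((\prod^*_{j>i}f_j^{-1})\,g_i\,(\prod_{j>i}f_j)\big)$.*
- **MG2.** *A family with values $x_1,\dots,x_n$ at indices $i_1<\dots<i_n$, and $1$ elsewhere, has product $x_1\cdots x_n$.*
- **MG3.** $\prod_{j\in J}f_{\varphi(j)}=\prod_{i\in I}f_i$ *for each order isomorphism $\varphi:J\to I$.*
- **MG4.** $\prod_{j\in J}\prod_{i\in I_j}f_i=\prod_{i\in I}f_i$ *whenever $I$ is the ordered sum of the $I_j$, $j\in J$.*
- **MG5.** *$f\sqcup g$ is admissible.*
- **MG6.** $\prod_i xf_ix^{-1}=x\big(\prod_i f_i\big)x^{-1}$ *for each element $x$.*
- **MEG7.** $\prod_i^*f_i^{-1}=\big(\prod_i f_i\big)^{-1}$.
- **MEG8.** *$(f_i^{\lambda_{i,e}})_{i\in I,\,e\in E_i}$ is admissible, for all finite sets $E_i$ and scalars $\lambda_{i,e}$.*

This is [4, Definition 4.1], where admissible families are called multipliable. The last axiom there, **MEG9**, says that multipliability does not depend on the ordering, and is built into Definition 1.1. Condition a) follows from **MG2**, **MG3** and **MG5**. Our morphisms are the strongly multiplicative homomorphisms of exponential groups of [4].

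Every axiom in Definitions 1.2 and 1.3 other than **EG4** is, as written, a collection of laws. We call these the *standard laws* of the two types.

**Example 1.4.** Take a Lie algebra, or a group with power maps satisfying **EG1–EG3** and **EG5**. Let the admissible families be the finitely supported ones, with their finite sums or ordered products. Then the standard laws are elementary rules for finite sums and products. The least obvious one is **MG1**, which reads
$$f_1g_1\cdots f_ng_n=(f_1\cdots f_n)(v_1^{-1}g_1v_1)\cdots(v_n^{-1}g_nv_n),\qquad v_i=f_{i+1}\cdots f_n,$$
and follows by induction on $n$.

# 2 Formal Lie series

We rely on the following classical result [13, Part I, Chapter IV, §7].

**Baker-Campbell-Hausdorff theorem.** *For non-commuting variables $X,Y$, each homogeneous component of $\log(e^Xe^Y)$ is a rational linear combination of iterated Lie brackets of $X$ and $Y$.*

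## 2.1 Truncations

Let $k\langle\!\langle I\rangle\!\rangle$ be the associative algebra of all series $P=\sum_wP(w)X_w$, where $w$ ranges over the finite words on $I$. A family of series is *summable* if each word occurs in only finitely many of its members. Its sum is then taken coefficientwise.

A *level* is a pair $T=(S,n)$ with $S\subseteq I$ finite and $n\geqslant1$. Keeping only the finitely many words on $S$ of length at most $n$ defines a quotient algebra $\pi_T:k\langle\!\langle I\rangle\!\rangle\to\mathbb A_T$. We have $k\langle\!\langle I\rangle\!\rangle=\varprojlim\mathbb A_T$, and a family is summable if and only if its image at every level is finitely supported.

Let $N_T$ be the Lie subalgebra of $\mathbb A_T$ generated by the $\pi_T(X_i)$. It lies in the nilpotent ideal $\mathfrak m_T$ of elements without constant term, and $\exp:\mathfrak m_T\to1+\mathfrak m_T$ is a bijection. By the Baker-Campbell-Hausdorff theorem, $N_T$ is closed under
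$$x*y:=\log(e^xe^y).$$
Hence $(N_T,*)$ is a group, with neutral element $0$ and inverse $x\mapsto-x$. The power maps $x\mapsto\lambda x$ clearly satisfy **EG1–EG3**. They satisfy **EG5** because $x*y*(-x)=e^xye^{-x}$ is linear in $y$.

By Example 1.4, $N_T$ is a structure of both types and satisfies all the standard laws. The transition maps between the $N_T$ come from algebra morphisms, so they are morphisms of both types.

**Definition 2.1.** *We set*
$$F_I:=\varprojlim N_T=\{P\in k\langle\!\langle I\rangle\!\rangle:\pi_T(P)\in N_T\text{ for all }T\}.$$
*This is a structure of both types: the admissible families are the summable ones, and all operations are computed level by level. We write $X$ for the admissible family $(X_i)_{i\in I}$.*

Thus each $\pi_T:F_I\to N_T$ is a morphism of both types. A map into $F_I$ is a morphism as soon as its composites with all the $\pi_T$ are. In $F_I$, we write $*$ for the group product and $\lambda P$ for powers, while $\prod$ and $[\![\cdot,\cdot]\!]$ refer to $*$.

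**Lemma 2.2.** *The structure $F_I$ satisfies the standard laws of both types.*

**Proof.** Admissibility is tested level by level. So by (1.1) and induction on terms, a term is defined at an assignment in $F_I$ if it is defined at every truncation of that assignment. Equality is also tested level by level. Therefore a law which holds in every $N_T$ holds in $F_I$. $\square$

## 2.2 Substitutions

**Lemma 2.3.** *For each admissible $P:J\to F_I$, there is a map $s_P:F_J\to F_I$ which sends each $X_j$ to $P_j$ and is a morphism of both types.*

**Proof.** For a word $w=j_1\cdots j_r$ on $J$, let $P_w=P_{j_1}\cdots P_{j_r}$ be the associative product. Given a level $T=(S,n)$ on $I$, consider the level $U=(\{j:\pi_T(P_j)\neq0\},n)$ on $J$. We have $\pi_T(P_w)=0$ unless $w$ is kept at level $U$. So $s_P(Q):=\sum_wQ(w)P_w$ is well defined, and
$$\pi_T\circ s_P=\sigma\circ\pi_U,$$
where $\sigma:\mathbb A_U\to\mathbb A_T$ is the algebra morphism sending $\pi_U(X_j)$ to $\pi_T(P_j)$. Now $\sigma$ maps $N_U$ into $N_T$ and commutes with $\exp$ and $\log$. It is thus a morphism $N_U\to N_T$ of both types. As $T$ is arbitrary, the result follows. $\square$

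## 2.3 Expansions

For non-empty words $w$ on $I$, define iterated brackets $[w]\in F_I$ and iterated commutators $c_w\in F_I$ by
$$[i]=c_i=X_i,\qquad[iw]=[X_i,[w]],\qquad c_{iw}=[\![X_i,c_w]\!].$$
A bracket or commutator with a trivial entry is trivial. So at level $(S,n)$, both $[w]$ and $c_w$ vanish unless $w$ is a word on $S$, and both vanish for words of length greater than $n$, by (2.3) below. Hence the families $(\lambda_w[w])_w$ and $(\lambda_wc_w)_w$ are admissible for all scalars $\lambda_w$.

Let $V_n$ be the set of elements of $F_I$ in which no word of length less than $n$ occurs. Expanding $\exp$ and $\log$ at each level gives
$$\prod_jP_j\equiv\sum_jP_j\pmod{V_{n+1}}\qquad\text{for each admissible family $(P_j)_j$ in }V_n.\tag{2.1}$$
The identity $e^{-P}e^{-Q}e^Pe^Q=1+e^{-P}e^{-Q}[e^P-1,e^Q-1]$ gives
$$[\![P,Q]\!]\equiv[P,Q]\pmod{V_{n+2}}\qquad\text{for $P\in F_I$ and }Q\in V_n.\tag{2.2}$$
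By induction on the length $n$ of $w$, we deduce that
$$c_w\equiv[w]\pmod{V_{n+1}}.\tag{2.3}$$

**Lemma 2.4.** *Every $P\in F_I$ can be written as $\sum_w\lambda_w[w]$ with $\lambda_w\in k$.*

**Proof.** Call two words equivalent if they are rearrangements of each other. The classes are finite, and $[w]$ is supported on the class of $w$. Given a class $C$, choose a level $T$ which keeps its words. By the Jacobi identity, $N_T$ is spanned by the $\pi_T([w])$. So the component of $P$ on $C$ is a linear combination of the $[w]$ with $w\in C$. Now sum over $C$. $\square$

**Proposition 2.5.** *Fix a linear ordering on each set $I^n$. For all $d\geqslant1$ and $P\in V_d$, there are scalars $\lambda_w$ with*
$$P=\prod_{n\geqslant d}\ \prod_{w\in I^n}\lambda_wc_w.$$

**Proof.** Set $R_d:=P$. Given $R_n\in V_n$, use Lemma 2.4 to write its component of degree $n$ as $\sum_{w\in I^n}\lambda_w[w]$, and set
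$$H_n:=\prod_{w\in I^n}\lambda_wc_w,\qquad R_{n+1}:=(-H_n)*R_n.$$
By (2.1) and (2.3), we have $H_n\equiv R_n\pmod{V_{n+1}}$. So $H_n\in V_n$, and $R_{n+1}\in V_{n+1}$ by (2.1). By construction, $P=H_d*\cdots*H_n*R_{n+1}$ for all $n\geqslant d$. At level $(S,n)$, all $H_m$ and $R_m$ with $m>n$ vanish. Therefore $(H_n)_{n\geqslant d}$ is admissible, with product $P$. $\square$

**Corollary 2.6.** *For either type, two morphisms $F_I\to A$ which agree on the $X_i$ are equal.*

**Proof.** Each element of $F_I$ is the value at $X$ of an additive term by Lemma 2.4, and of a multiplicative term by Proposition 2.5 with $d=1$. Apply (1.1). $\square$

**Remark 2.7.** These are the free objects of [4]. By Lemma 2.4, $F_I$ is the smallest Lie subalgebra of $k\langle\!\langle I\rangle\!\rangle$ which contains the $X_i$ and is closed under sums of summable families. This is the definition of $\mathrm{Lie}\langle\!\langle I\rangle\!\rangle$.

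In $\mathrm{Gr}\langle\!\langle I\rangle\!\rangle:=\exp(F_I)$, powers are given by $g^\lambda=\exp(\lambda\log g)$. A family $(g_j)_j$ is multipliable if $(g_j-1)_j$ is summable, and its product is
$$\sum_{r\geqslant0}\ \sum_{j_1<\dots<j_r}(g_{j_1}-1)\cdots(g_{j_r}-1).$$
At each level this is the finite ordered product, and $\pi_T(e^P)=1$ if and only if $\pi_T(P)=0$. So $\exp$ is an isomorphism from the multiplicative structure $F_I$ onto $\mathrm{Gr}\langle\!\langle I\rangle\!\rangle$, which sends $X_i$ to $e^{X_i}$.

# 3 The formal Lie correspondence

## 3.1 Evaluations

**Definition 3.1.** *A structure $A$ of either type **has evaluations** if for each admissible $a:I\to A$, there is a morphism $\mathrm{ev}_a:F_I\to A$ of that type with $\mathrm{ev}_a\circ X=a$.*

The categories $\mathbf{\Sigma Lie}^{\mathrm{ev}}$ and $\mathbf{\Pi Gr}^{\mathrm{ev}}$ consist of the summability Lie algebras with evaluations and the multipliability exponential groups with evaluations, respectively. By Remark 2.7, this agrees with [4, Introduction and Definition 4.16].

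Evaluation morphisms are unique by Corollary 2.6. So every morphism $\phi:A\to B$ between structures with evaluations satisfies
$$\phi\circ\mathrm{ev}_a=\mathrm{ev}_{\phi\circ a}.\tag{3.1}$$
By Lemma 2.3, $F_I$ has evaluations for both types, given in both cases by $\mathrm{ev}_P=s_P$.

**Proposition 3.2.** *Every additive structure with evaluations is a summability Lie algebra. Every multiplicative structure with evaluations is a multipliability exponential group.*

**Proof.** Let $A$ be a structure with evaluations. Consider a standard law $s=t$ of its type, and admissible families $a^r:I_r\to A$ for $r=1,\dots,n$. Their union $a:I\to A$ is admissible. The restrictions of $X$ to the sets $I_r$ are admissible in $F_I$, so $s(X)$ and $t(X)$ are defined and equal by Lemma 2.2. Applying (1.1) to $\mathrm{ev}_a$, we see that $s(a)$ and $t(a)$ are defined and equal. So $A$ satisfies the standard laws.

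Only **EG4** is left. Suppose that $A$ is multiplicative, let $f,g\in A$ commute, and let $\lambda\in k$. By (2.1), the element
$$R:=\big(-\lambda(X_0*X_1)\big)*(\lambda X_0)*(\lambda X_1)$$
of $F_{\{0,1\}}$ lies in $V_2$. By Proposition 2.5, it is an iterated ordered product of powers of commutators $c_w$ with $w$ of length at least $2$. The morphism $\mathrm{ev}_{(f,g)}$ sends each such $c_w$ to $1$, since it sends the innermost commutator to $1$. By $1^\mu=1$ and **MG2**, it sends $R$ to $1$. This means that $(fg)^{-\lambda}f^\lambda g^\lambda=1$. $\square$

## 3.2 The correspondence

Let $A$ be a structure with evaluations. We define a structure $A'$ of the other type, with the same underlying set and the same admissible families. For a symbol $\omega$ of the other type, of arity $I$, and an admissible $a:I\to A$, we set
$$\omega(a):=\mathrm{ev}_a(\omega(X)),\tag{3.2}$$
where $\omega(X)$ is computed in $F_I$.

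**Theorem 3.3.** *The assignments $A\mapsto A'$ and $\phi\mapsto\phi$ define mutually inverse functors between $\mathbf{\Sigma Lie}^{\mathrm{ev}}$ and $\mathbf{\Pi Gr}^{\mathrm{ev}}$.*

**Proof.** A morphism $\phi:A\to B$ between structures with evaluations is also a morphism $A'\to B'$. Indeed it preserves admissibility, and for $\omega$ of the other type, (3.1) gives
$$\phi(\omega(a))=\phi(\mathrm{ev}_a(\omega(X)))=\mathrm{ev}_{\phi\circ a}(\omega(X))=\omega(\phi\circ a).$$

For $A=F_I$, formula (3.2) returns the operations that $F_I$ already has, because $s_P(\omega(X))=\omega(P)$ by Lemma 2.3. So by the previous paragraph, each $\mathrm{ev}_a:F_I\to A$ is also a morphism $F_I\to A'$ of the other type. Thus $A'$ has evaluations, given by the same maps as those of $A$. By Proposition 3.2, it is an object of the other category.

Finally, let $\omega$ be a symbol of the type of $A$. Since $A$ and $A'$ have the same evaluation maps, the value of $\omega$ at $a$ in $A''$ is $\mathrm{ev}_a(\omega(X))$. This is its value in $A$, as $\mathrm{ev}_a$ is a morphism. Hence $A''=A$. $\square$

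**Remark 3.4.** Let us write out (3.2) through the isomorphism $\exp:F_I\to\mathrm{Gr}\langle\!\langle I\rangle\!\rangle$. A Lie algebra receives the operations
$$ab=\mathrm{ev}_{(a,b)}\big(\log(e^{X_0}e^{X_1})\big),\qquad a^\lambda=\lambda a,\qquad\prod_ia_i=\mathrm{ev}_a\Big(\log\prod_ie^{X_i}\Big).$$
A group receives the operations $\lambda f=f^\lambda$ and
$$f+g=\mathrm{ev}_{(f,g)}\big(e^{X_0+X_1}\big),\qquad[f,g]=\mathrm{ev}_{(f,g)}\big(e^{[X_0,X_1]}\big),\qquad\sum_if_i=\mathrm{ev}_f\big(e^{\sum_iX_i}\big).$$
So our functors are the functors $\mathrm{Gr}$ and $\mathrm{Lie}$ of [4, Sections 5.1 and 5.2], and Theorem 3.3 is exactly [4, Theorem 5.16].

# 4 Complements

## 4.1 Non-associative evaluations

Let $M_I$ be the non-associative algebra of all formal series in non-empty bracketed words on $I$, with coefficientwise sums. In [4, Definition 3.22], evaluations are defined on $M_I$ rather than on $F_I$. To compare the two, we use Witt's theorem: the canonical morphism from the free Lie algebra on $I$ over $k$ to the free associative algebra on $I$ is injective [13, Part I, Chapter IV, §4].

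**Proposition 4.1.** *Let $L$ be a summability Lie algebra and let $a:I\to L$ be admissible. There is a strongly linear algebra morphism $M_I\to L$ with $X_i\mapsto a_i$ for all $i$ if and only if there is such a morphism $F_I\to L$.*

**Proof.** Decompose series into components along the classes of words used in Lemma 2.4. Each class has finitely many bracketings. So reading products as Lie brackets defines a strongly linear algebra morphism $q:M_I\to F_I$, which respects components. Composition with $q$ gives one implication.

Conversely, let $\varepsilon:M_I\to L$ be a morphism as in the statement. If $q(Q)=0$, then each component of $Q$ vanishes in the free Lie algebra by Witt's theorem. So $\varepsilon$ kills each component, whence $\varepsilon(Q)=0$. Moreover, every summable family in $F_I$ lifts along $q$ to a summable family in $M_I$: lift each component by Lemma 2.4, choosing $0$ as the lift of $0$. Hence $\varepsilon$ factors through $q$ by a strongly linear morphism. $\square$

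## 4.2 Nilpotent exponential groups

Our proof uses the nilpotent groups $N_T$, but no general theory of nilpotent exponential groups. Such groups need not satisfy the Hall-Petresco identities (see [1]), and for that reason they need not have evaluations.

**Example 4.2.** Let $k$ be a field with a non-zero derivation $\delta$, such as $\mathbb Q(t)$. Set $\varphi(x,0)=x$, and $\varphi(x,y)=0$ for $y\neq0$, so that $\varphi$ is linear on each line through the origin of $k^2$. On $G=k^2\times k$, define
$$(u,z)(u',z')=(u+u',\,z+z'+\det(u,u')),\qquad(u,z)^\lambda=(\lambda u,\,\lambda z+\delta(\lambda)\varphi(u)).$$
The axioms **EG1–EG3** hold because $\delta$ is a derivation. **EG4** holds because commuting elements have collinear first coordinates. **EG5** holds because conjugation adds to $z$ a linear function of $u$. All commutators lie in the central kernel of $G\to k^2$, so $G$ is a $2$-nilpotent exponential group.

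Suppose that $G$ has evaluations for some choice of infinite products. In $F_{\{0,1\}}$, the two sides of
$$f^\lambda g^\lambda=(fg)^\lambda[\![f,g]\!]^{\binom\lambda2}$$
at $(f,g)=(X_0,X_1)$ agree modulo $V_3$. By Proposition 2.5 with $d=3$, the identity then holds in $G$. But for $f=((1,0),0)$ and $g=((0,1),0)$, the last coordinates of its two sides are $\lambda^2+\delta(\lambda)$ and $\lambda^2$. This is a contradiction.

For such $k$, the assertion in [4, Proposition 5.23] that locally nilpotent exponential groups have evaluations therefore requires an additional hypothesis, and so do the specializations drawn from it in [4, Theorem 5.26]. The correspondence itself is unaffected.

# References

[1] M. Amaglobeli and A. Miasnikov. Tensor completions of 2-nilpotent finitely generated torsion-free groups. arXiv:2601.17600, 2026.

[2] H. Andréka, P. Burmeister and I. Németi. Quasi equational logic of partial algebras. *Bull. Sect. Logic* 9(4):193–197, 1980.

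[3] V. Bagayoko. Groups with infinite linearly ordered products. arXiv:2403.07368, 2024.

[4] V. Bagayoko. A formal Lie correspondence. arXiv:2604.04224, 2026.

[5] V. Bagayoko, L. S. Krapp, S. Kuhlmann, D. Panazzolo and M. Serra. Automorphisms and derivations on algebras endowed with formal infinite sums. arXiv:2403.05827, 2024.

[6] E. I. Khukhro. *$p$-Automorphisms of finite $p$-groups*. London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

[7] F. W. Lawvere. Functorial semantics of algebraic theories. *Proc. Nat. Acad. Sci. U.S.A.* 50:869–872, 1963.

[8] M. Lazard. Sur les groupes nilpotents et les anneaux de Lie. *Ann. Sci. École Norm. Sup.* (3) 71:101–190, 1954.

[9] F. E. J. Linton. Some aspects of equational categories. In *Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)*, 84–94. Springer, 1966.

[10] A. I. Mal'cev. Nilpotent torsion-free groups. *Izv. Akad. Nauk SSSR Ser. Mat.* 13:201–212, 1949.

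[11] A. G. Myasnikov and V. N. Remeslennikov. Groups with exponents I. Fundamentals of the theory and tensor completions. *Siberian Math. J.* 35:986–996, 1994.

[12] D. Quillen. Rational homotopy theory. *Ann. of Math.* 90:205–295, 1969.

[13] J.-P. Serre. *Lie algebras and Lie groups*. Lecture Notes in Math. 1500, Springer, 1992.

[14] I. N. Stewart. An algebraic treatment of Mal'cev's theorems concerning nilpotent Lie groups and their Lie algebras. *Compositio Math.* 22:289–312, 1970.

[15] R. B. Warfield. *Nilpotent groups*. Lecture Notes in Math. 513, Springer, 1976.
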